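\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CTF}{C_d^{\rm TF}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[LT inequalities with one partial derivative]{Lieb--Thirring inequalities with a gradient correction in one direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nam \cite{Nam} and Seiringer and Solovej \cite{SS} showed that the kinetic Lieb--Thirring inequality holds with nearly the semi-classical constant once a term involving the gradient of the density is subtracted. We prove that in dimensions $d\geq 3$ a single partial derivative is enough. The other directions contribute with the favorable sign, and may carry an arbitrary magnetic field. It follows that the Lieb--Thirring conjecture holds for all sufficiently elongated densities, and that the constant of Read and Schulz \cite{RS} is not optimal for $d\geq 3$.
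\end{abstract}


\maketitle

Consider a system of spinless fermions in $\R^d$, described by a trace-class operator $0\leq\gamma\leq 1$ on $L^2(\R^d)$ with density $\rho$, and put $q=1+2/d$. The inequality of Lieb and Thirring \cite{LT1,LT2} states that
\begin{equation}\label{LT}
\Tr(-\Delta)\gamma\geq C_d^{\rm LT}\int_{\R^d}\rho^{q},
\end{equation}
where $C_d^{\rm LT}>0$ denotes the best constant. Their conjecture is that for $d\geq3$ it coincides with the Thomas--Fermi constant $\CTF=4\pi\frac d{d+2}\Gamma(1+d/2)^{2/d}$. Read and Schulz \cite{RS} recently determined $C_1^{\rm LT}$ and deduced that $C_d^{\rm LT}\geq(3/4)^{1/d}\CTF$ for all $d$. In sufficiently high dimensions, the constant $\CTF$ is obtained in \cite{CDL}, together with a positive gradient correction. To our knowledge the conjecture is open for $d=3$.

In every dimension one can come arbitrarily close to $\CTF$ if a gradient term is subtracted. This was discovered by Nam \cite{Nam}. The stronger version of Seiringer and Solovej \cite[Thm.~1]{SS} gives, for all $\epsilon>0$,
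\begin{equation}\label{SS}
\Tr(-\Delta)\gamma\geq(1-\epsilon)\CTF\int_{\R^d}\rho^q-\frac{d+2}{d^2\epsilon}\int_{\R^d}|\nabla\sqrt\rho|^2 .
\end{equation}
(See \cite{CDL} for a discussion of a sharp inequality with a gradient correction on the line, due to Carvalho Corso and Garrigue.) A bound that subtracts the full gradient is accurate only if $\rho$ varies slowly in all directions. We shall show that one direction suffices.

We write $x=(x_1,x')\in\R\times\R^{d-1}$ and $\bar\rho(x')=\int_\R\rho(x_1,x')\,dx_1$. We allow for a vector potential $A\in L^2_{\rm loc}(\R^{d-1};\R^{d-1})$ and set
$$
h=(-i\nabla_{x'}+A(x'))^2,\qquad T(\gamma)=\Tr(-\partial_1^2+h)\gamma .
$$
For $A=0$ this is $\Tr(-\Delta)\gamma$. For $d=3$ it describes an arbitrary magnetic field parallel to the $x_1$-axis. Throughout, $c$ and $C$ are positive constants depending only on $d$, and $t_\pm=\max\{0,\pm t\}$.

\begin{theorem}\label{thm:main}
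Let $d\geq3$. For every $A$ as above, every trace-class $0\leq\gamma\leq1$ with $T(\gamma)<\infty$ and every $\epsilon>0$,
\begin{equation}\label{main}
T(\gamma)\geq(1-\epsilon)\CTF\int_{\R^d}\rho^q-\frac C\epsilon\int_{\R^d}|\partial_1\sqrt\rho|^2+c\int_{\R^{d-1}}|\nabla\sqrt{\bar\rho}|^2 .
\end{equation}
\end{theorem}

Thus $d-1$ of the $d$ derivatives in \eqref{SS} can be dropped. No price is paid for any variation of $\rho$ in $x'$, even on the scale of the distance between the particles, and the bound is uniform in the magnetic field. The constants could be computed from the proof, but $C$ would be far larger than the constant in \eqref{SS}.

There are two consequences in which no gradient term is subtracted.

\begin{corollary}\label{cor}
Let $d\geq3$.
\begin{enumerate}
\item[(a)] There is a $c_0>0$, depending only on $d$, such that $T(\gamma)\geq\CTF\int\rho^q$ for all $A$ and $\gamma$ as in Theorem~\ref{thm:main} for which
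\begin{equation}\label{cond}
\int_{\R^d}\rho^q\int_{\R^d}|\partial_1\sqrt\rho|^2\leq c_0\left(\int_{\R^{d-1}}|\nabla\sqrt{\bar\rho}|^2\right)^2 .
\end{equation}
\item[(b)] $C_d^{\rm LT}>(3/4)^{1/d}\,\CTF$.
\end{enumerate}
\end{corollary}

If $\rho(x)$ is replaced by $\rho(x_1/\lambda,x')$, the left side of \eqref{cond} is unchanged and the right side is multiplied by $\lambda^2$. Hence, once a density has been stretched enough in one direction, the conjectured inequality holds for all states having that density. The improvement over \cite{RS} in part (b) is numerically tiny.

The power of $\epsilon$ in \eqref{main} is the same as in \eqref{SS}. We can do better, and include $d=2$, if the errors are measured on one fixed energy scale $\tau$ instead of the local scale $\rho^{2/d}$. Let $\rho_\tau=(1-\tau^{-1}\partial_1^2)^{-1}\rho$, which is an average of $\rho$ in $x_1$ over a length $\tau^{-1/2}$.

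\begin{theorem}\label{thm:tau}
Let $d\geq2$ and $\tau>0$. With $A$ and $\gamma$ as in Theorem~\ref{thm:main},
\begin{equation}\label{tau}
T(\gamma)\geq\CTF\int_{\R^d}\rho_\tau^q-C\int_{\R^d}\min\big\{\tau\rho_\tau,\ \tau^2\rho_\tau^{1-2/d}\big\}.
\end{equation}
Moreover, $\int\rho_\tau^q\geq\int\rho^q-C\tau^{-1}\int|\partial_1\rho^{q/2}|^2$.
\end{theorem}

Where $\tau$ is of order $\sqrt\epsilon\,\rho^{2/d}$, these errors correspond to \eqref{main} with $\epsilon^{-1/2}$ in place of $\epsilon^{-1}$. For instance, if $\rho=N\sigma$ with $\sqrt\sigma$ Lipschitz and compactly supported, the choice $\tau=N^{4/(3d)}$ gives a relative error $O(N^{-4/(3d)})$, while \eqref{SS} and \eqref{main} give $O(N^{-1/d})$.

The natural goal would be \eqref{main} with the constant $\CTF$ itself and a fixed multiple of $\int|\partial_1\sqrt\rho|^2$ subtracted, and ultimately the full conjecture. We have not been able to prove either. We also do not know whether \eqref{main}, without its last term, holds for $d=2$.

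As in \cite{SS}, the proof of Theorem~\ref{thm:main} starts from the IMS formula and applies the constraint $\gamma\leq1$ to localized plane waves, but we do so only in $x_1$. The other variables are treated by the lifting argument of Laptev and Weidl \cite{LW}. The localization length has to follow the density, hence to depend on $x'$, and this costs kinetic energy in $x'$. We pay for it with a positive remainder in the later lifting steps, an idea close in spirit to \cite{CDL}. The localization is a smooth version of the stopping time constructions in \cite{LS,Nam}, designed so that the remainder dominates the cost.

We begin with a reduction. Write $\gamma=\sum_j|u_j\rangle\langle u_j|$, so that $\sqrt\rho$ is the $\ell^2$-norm of $(u_j)$. If $(u_j)$ converges in the form norm of $-\partial_1^2+h$, then $\sqrt\rho$ and $\partial_1\sqrt\rho$ converge in $L^2$. For $\epsilon\leq1$, the negative terms on the right sides of \eqref{main} and \eqref{tau} then converge, and the positive ones are lower semicontinuous. We may therefore assume that there are finitely many $u_j$, each a finite sum of products of test functions of $x_1$ and of $x'$. (The constraint $\gamma\leq1$ is restored by a factor tending to $1$.) We may then take $A$ smooth. We fix an open cube $\Omega$ such that all $u_j$ are supported in $\R\times\Omega$, and regard $h$ as an operator on $L^2(\Omega)$ with Dirichlet boundary conditions.

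The first lemma is a weighted form of the Laptev--Weidl inequality, to which it reduces when all $a_j$ vanish. Its point is that $a_2,\dots,a_n$ do not appear on the right side.

\begin{lemma}\label{lem:LW}
Let $\Omega\subset\R^n$ be a cube, $n\geq1$, and let $h$ be a Dirichlet magnetic Laplacian on $\Omega$ with smooth vector potential. For real $a_1,\dots,a_n\in C^\infty(\overline\Omega)$ put
$$
Q=\sum_{j=1}^n\Big(\tfrac16\partial_{y_j}^2a_j+13|\nabla a_j|^2\Big).
$$
Then for all bounded real $V$,
\begin{equation}\label{wLW}
\Tr e^{a_1}(h+Q-V)_-^{3/2}\leq\int_\Omega\int_{\R^n}e^{a_1(y)}\big(|p|^2-V(y)\big)_-^{3/2}\frac{dp\,dy}{(2\pi)^n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $H$ stand for $h$ plus a bounded potential. For smooth $a$ and $s\in\{3/2,2\}$ define $S_s(H,a)=\Tr(e^{a/2s}He^{a/2s})_-^s$. By Young's inequality,
\begin{equation}\label{var}
S_s(H,a)=\max_N\Big\{-s\Tr HN-(s-1)\Tr\big(e^{-a/2s}Ne^{-a/2s}\big)^{s/(s-1)}\Big\},
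\end{equation}
where $N\geq0$ has finite rank and range in $H^1_0(\Omega)$. In particular, $S_s$ is decreasing in $H$. In dimension zero operators are numbers, and $S_s(H,a)=e^aH_-^s$. We shall use the Araki--Lieb--Thirring inequality \cite{LT2,Araki},
\begin{equation}\label{ALT}
\Tr(XYX)^s\leq\Tr X^sY^sX^s\qquad(X,Y\geq0,\ s\geq1).
\end{equation}

We first remove the variable $t=y_1$. Let $H_t$ be the operator in the remaining variables at fixed $t$, and $a_t=a(t,\cdot)$. We claim that
\begin{equation}\label{step1}
S_{3/2}(H+P,a)\leq\frac3{16}\int S_2(H_t,a_t)\,dt,\qquad P=\tfrac16\partial_t^2a+\tfrac1{36}(\partial_ta)^2 .
\end{equation}
The proof uses a cumulative Gram matrix, a device we take from \cite{RS}, where the scalar argument of \cite{BL} is extended. Write $N=\sum_j|f_j\rangle\langle f_j|$, let $R_t=\sum_j|f_j(t,\cdot)\rangle\langle f_j(t,\cdot)|$, and put $v_j=e^{-a/6}f_j$. With inner products taken at fixed $t$, define the matrices
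$$
G_{jk}=\langle v_j,v_k\rangle,\qquad \widetilde G_{jk}=\langle v_j,e^{-a/3}v_k\rangle,\qquad B(t)=\frac12\int\widetilde G-\int_{-\infty}^t\widetilde G .
$$
Since $B'=-\widetilde G$, we have $\int\tr G'B=\int\tr G\widetilde G$ and
$$
\int\tr B^2\widetilde G=\frac1{12}\tr\Big(\int\widetilde G\Big)^3=\frac1{12}\Tr(e^{-a/3}Ne^{-a/3})^3 .
$$
Let $D$ be the covariant derivative in $t$. An integration by parts gives $\|e^{a/6}Dv_k\|^2=\|Df_k\|^2+\int P|f_k|^2$. Expanding the non-negative quantity $\sum_k\|e^{a/6}Dv_k-2e^{-a/6}\sum_jv_jB_{jk}\|^2$, we thus find
$$
\Tr(D^*D+P)N+\frac13\Tr(e^{-a/3}Ne^{-a/3})^3\geq2\int\tr G\widetilde G\,dt .
$$
By symmetrization and the arithmetic-geometric mean inequality,
$$
\tr G\widetilde G=\iint|R_t(y,z)|^2e^{-a_t(y)/3-2a_t(z)/3}\,dy\,dz\geq\Tr(e^{-a_t/4}R_te^{-a_t/4})^2 .
$$
Now \eqref{step1} follows from \eqref{var}, with $4R_t$ as a trial state for $S_2(H_t,a_t)$.

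Next we show that for all smooth $b$ and $g$,
\begin{equation}\label{weight}
\Tr e^g(e^{-b}He^{-b})_-^{3/2}\leq S_{3/2}\big(H-\tfrac14|\nabla g|^2,\,g-3b\big).
\end{equation}
Let $X=(e^{-b}He^{-b})_-^{1/2}$ and take $N=e^{g/2-b}Xe^{g/2-b}$ in \eqref{var}. If $\psi$ is an eigenfunction of $e^{-b}He^{-b}$ with eigenvalue $\lambda$, and $f=e^{g/2-b}\psi$, the IMS formula gives $\langle f,(H-\frac14|\nabla g|^2)f\rangle=\lambda\int e^g|\psi|^2$. Hence $\Tr(H-\frac14|\nabla g|^2)N=-\Tr e^gX^3$. The other trace in \eqref{var} is $\Tr(e^{g/6}Xe^{g/6})^3$, which is at most $\Tr e^gX^3$ by \eqref{ALT}. This proves \eqref{weight}.

We now return from the exponent $2$ to $3/2$ by the method of Aizenman and Lieb \cite{AL}, but with a shift that depends on the position. Given smooth $a$ and $\tilde a$, let $b=\tilde a-a$ and $g=a+4b=4\tilde a-3a$. The min-max principle and \eqref{ALT} give $S_2(H,a)\leq\Tr e^g(e^{-b}He^{-b})_-^2$. Since $\lambda_-^2=\frac8{3\pi}\int_\R(\lambda+r^2)_-^{3/2}dr$, it follows from \eqref{weight} that
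\begin{equation}\label{step2}
S_2(H,a)\leq\frac8{3\pi}\int_\R S_{3/2}\Big(H+r^2e^{2(\tilde a-a)}-\tfrac14|\nabla(4\tilde a-3a)|^2,\ \tilde a\Big)dr .
\end{equation}

Apply \eqref{weight} with $b=0$ and $g=a_1$ to the left side of \eqref{wLW}. Then, for $j=1,\dots,n$, apply \eqref{step1} in the variable $y_j$, followed by \eqref{step2} with $(a,\tilde a)=(a_j,a_{j+1})$, where $a_{n+1}=0$. The potential $Q$ dominates the sum of all derivative terms used up on the way, because $\frac14|4\xi-3\zeta|^2\leq7|\xi|^2+\frac{21}4|\zeta|^2$. Each round produces the factor $\frac3{16}\cdot\frac8{3\pi}=\frac1{2\pi}$, and we arrive at the upper bound
$$
\int_\Omega\int_{\R^n}\Big(\sum_jr_j^2e^{2(a_{j+1}-a_j)}-V\Big)_-^{3/2}\frac{dr\,dy}{(2\pi)^n}.
$$
The substitution $p_j=r_je^{a_{j+1}-a_j}$ turns this into \eqref{wLW}.
\end{proof}

For $n=d-1\geq2$, the free functions yield the remainder mentioned above.

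\begin{lemma}\label{lem:gain}
Let $d\geq3$, let $\eta\in C^\infty(\overline\Omega)$ be real and let $0\leq\sigma\in C_c^\infty(\Omega)$. Then
\begin{multline}\label{gain}
\sup_{V\in L^\infty}\Big\{\int V\eta^2\sigma-\frac2{3\pi}\Tr\eta^2(h-V)_-^{3/2}\Big\}\\
\geq\int_\Omega\Big(\CTF\eta^2\sigma^q+c\,\eta^2|\nabla\sqrt\sigma|^2-C\sigma|\nabla\eta|^2\Big).
\end{multline}
\end{lemma}

\begin{proof}
Let $n=d-1$, $\varrho=\eta^2\sigma$, $s=1/(156n)$ and $\delta>0$. In Lemma~\ref{lem:LW} we take
$$
a_1=\ln(\eta^2+\delta),\qquad a_2=\dots=a_n=s\ln(\varrho+\delta),\qquad V=q\CTF(e^{-a_1}\varrho)^{2/d}.
$$
Recall that
\begin{equation}\label{legendre}
\frac2{3\pi}\int_{\R^{n}}(|p|^2-v)_-^{3/2}\frac{dp}{(2\pi)^{n}}=\int_{\R^d}(|p|^2-v)_-\frac{dp}{(2\pi)^d}=\max_{r\geq0}\big(vr-\CTF r^q\big).
\end{equation}
Using $V-Q$ as a trial potential, we see that the supremum in \eqref{gain} is at least $\CTF\int(\eta^2+\delta)^{-2/d}\varrho^q-\int Q\varrho$. Any of the $n$ coordinates can play the role of $y_1$. The average of $-\int Q\varrho$ over these choices is at least
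$$
(n-1)\Big(\frac s{6n}-13s^2\Big)\int\frac{|\nabla\varrho|^2}{\varrho+\delta}+\frac1{6n}\int\nabla a_1\cdot\nabla\varrho-13\int\varrho|\nabla a_1|^2 .
$$
The first coefficient is positive, and $\varrho|\nabla a_1|^2\leq4\sigma|\nabla\eta|^2$. We apply the Cauchy--Schwarz inequality to the middle term and let $\delta\to0$, which bounds this expression from below by $c\int|\nabla\sqrt\varrho|^2-C\int\sigma|\nabla\eta|^2$. Finally, $|\nabla\sqrt\varrho|^2\geq\frac12\eta^2|\nabla\sqrt\sigma|^2-\sigma|\nabla\eta|^2$.
\end{proof}

We turn to the localization in $x_1$. For a bounded open interval $I$ let $\delta_I(t)=\operatorname{dist}(t,\R\setminus I)$. A \emph{window} on $I$ is a function $\chi=\delta_I^{3/2}e^{g}$, where $g$ is Lipschitz on $I$ with $|g'|\leq16/|I|$. We write $|\chi|=\int\chi$ and $\langle f\rangle=|\chi|^{-1}\int\chi f$. Note that
\begin{equation}\label{comp}
c\,|I|^{-5/2}\delta_I^{3/2}\leq\chi/|\chi|\leq C\,|I|^{-5/2}\delta_I^{3/2}.
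\end{equation}

\begin{lemma}\label{lem:window}
Let $d\geq3$, let $\chi$ be a window on an interval of length $\ell$, and let $f\geq0$ be Lipschitz. Then
\begin{align}
\int|(\sqrt\chi)'|^2f^2&\leq C\int\chi\,\big(f'^2+\ell^{-2}f^2\big),\label{hardy}\\
\langle f^{2q}\rangle-\langle f^2\rangle^q&\leq C\ell^2\langle f^2\rangle^{2/d}\langle f'^2\rangle .\label{GN}
\end{align}
\end{lemma}

\begin{proof}
By scaling, let $I=(0,1)$ and $\langle f^2\rangle=1$. We have $|(\sqrt\chi)'|^2\leq C\chi\delta_I^{-2}$. Hence \eqref{hardy} follows, after inserting a cutoff near each endpoint, from Hardy's inequality $\int_0^\infty t^{-1/2}u^2\leq16\int_0^\infty t^{3/2}u'^2$ for $u$ vanishing at large $t$.

By \eqref{comp} and Cauchy--Schwarz, $|f(t)-f(\frac12)|^2\leq C\delta_I(t)^{-1/2}\langle f'^2\rangle$, so that $\langle|f-f(\frac12)|^6\rangle^{1/3}\leq C\langle f'^2\rangle$. Since $|f(\frac12)-1|^2\leq\langle|f-f(\frac12)|^2\rangle$, the function $u=f-1$ satisfies $\langle u^6\rangle^{1/3}\leq C\langle f'^2\rangle$. Also $\langle u^2\rangle\leq4$ and $6/d\leq2$, so H\"older's inequality gives
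$$
\langle|u|^{2q}\rangle\leq\langle u^6\rangle^{1/3}\langle|u|^{6/d}\rangle^{2/3}\leq C\langle f'^2\rangle .
$$
It remains to average the bound $f^{2q}-1-q(f^2-1)\leq C(u^2+|u|^{2q})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Hoffmann-Ostenhof inequality \cite{HO}, in its diamagnetic form, and Cauchy--Schwarz give $T(\gamma)\geq\int|\nabla\sqrt\rho|^2\geq\int|\nabla\sqrt{\bar\rho}|^2$. This proves \eqref{main} for $\epsilon\geq1$, so let $\epsilon<1$.

We first construct a tree of windows. Let $M\geq2$ be an integer and let $\chi$ be a window on an interval $I$, say $I=(0,\ell)$. Put $r=\ell/(2M)$, $J_k=((k-1)r,(k+1)r)$ for $1\leq k\leq2M-1$, and $Z=\sum_k\delta_{J_k}^{3/2}$. The \emph{children} of $\chi$ are the functions $\chi\,\delta_{J_k}^{3/2}/Z$. They sum to $\chi$. They are also windows on the $J_k$: the function $\ln(\delta_I^{3/2}/Z)$ vanishes within distance $r$ of the endpoints of $I$, elsewhere its derivative is bounded by $4/r=8/|J_k|$, and $16/\ell+8/|J_k|\leq16/|J_k|$. As roots we take the windows $\delta_{J_k}^{3/2}/Z$ with $k$ running through all of $\mathbb Z$ and $|J_k|=\ell_0$. They sum to $1$. We shall let $\ell_0\to\infty$ at the end.

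For a node $\alpha$, with window $\chi_\alpha$ on an interval of length $\ell_\alpha$, define the following functions of $x'$:
$$
\mu_\alpha=\int_\R\chi_\alpha\rho\,dx_1,\qquad\sigma_\alpha=\frac{\mu_\alpha}{|\chi_\alpha|},\qquad z_\alpha=\epsilon\,\ell_\alpha^2\sigma_\alpha^{2/d}.
$$
If $\beta$ is a child of $\alpha$, then $\sigma_\beta\leq CM^{5/2}\sigma_\alpha$ by \eqref{comp}. Since $5/d<2$, we can fix $M=M(d)$ so large that always
\begin{equation}\label{half}
z_\beta\leq z_\alpha/2 .
\end{equation}

Let $\theta:\R\to[0,\pi/2]$ be smooth, equal to $\pi/2$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. With $L\geq1$ to be chosen, set $\theta_\alpha=\theta(L^{-1}\ln z_\alpha)$, understood as $\pi/2$ where $z_\alpha=0$, and
$$
s_\alpha=\prod_{\beta<\alpha}\cos\theta_\beta,\qquad\eta_\alpha=s_\alpha\sin\theta_\alpha .
$$
Here $\beta<\alpha$ means that $\beta$ is a proper ancestor of $\alpha$. These are smooth functions of $x'$. Since $\rho$ is bounded, there is a generation in which all $\theta_\alpha$ equal $\pi/2$, and we cut the tree there. Along each branch the $\theta_\alpha$ are spherical coordinates of the vector $(\eta_\alpha)$, so that
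\begin{equation}\label{branch}
\sum_{\alpha\in{\rm branch}}\eta_\alpha^2=1,\qquad\sum_{\alpha\in{\rm branch}}|\nabla\eta_\alpha|^2=\sum_{\alpha\in{\rm branch}}s_\alpha^2|\nabla\theta_\alpha|^2 .
\end{equation}
Each window is the sum of its children, hence $\sum_\alpha\chi_\alpha(x_1)\eta_\alpha(x')^2=1$. With $\gamma_\alpha=\sqrt{\chi_\alpha}\,\eta_\alpha\gamma\,\eta_\alpha\sqrt{\chi_\alpha}$, the IMS formula reads
\begin{equation}\label{IMS}
T(\gamma)=\sum_\alpha T(\gamma_\alpha)-\sum_\alpha\int_{\R^d}\eta_\alpha^2|(\sqrt{\chi_\alpha})'|^2\rho-\sum_\alpha\int_\Omega\mu_\alpha|\nabla\eta_\alpha|^2 .
\end{equation}
Only finitely many terms are non-zero.

To bound $T(\gamma_\alpha)$, define operators $m_\xi$ on $L^2(\Omega)$, for $\xi\in\R$, by
$$
\langle f,m_\xi f\rangle=\langle\psi,\gamma\psi\rangle,\qquad\psi(x)=|\chi_\alpha|^{-1/2}e^{i\xi x_1}\sqrt{\chi_\alpha(x_1)}\,\eta_\alpha(x')f(x').
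$$
Then $0\leq m_\xi\leq\eta_\alpha^2$ because $0\leq\gamma\leq1$. For bounded $V$, Plancherel's theorem therefore gives
\begin{align*}
\frac{T(\gamma_\alpha)}{|\chi_\alpha|}-\int V\eta_\alpha^2\sigma_\alpha&=\int_\R\Tr(\xi^2+h-V)m_\xi\,\frac{d\xi}{2\pi}\\
&\geq-\int_\R\Tr\eta_\alpha^2(\xi^2+h-V)_-\frac{d\xi}{2\pi}=-\frac2{3\pi}\Tr\eta_\alpha^2(h-V)_-^{3/2}.
\end{align*}
Let $I_\alpha=|\nabla\sqrt{\mu_\alpha}|^2$. Lemma~\ref{lem:gain} and \eqref{IMS} now yield
\begin{equation}\label{four}
\begin{split}
T(\gamma)\geq{}&\CTF\sum_\alpha|\chi_\alpha|\int_\Omega\eta_\alpha^2\sigma_\alpha^q-\sum_\alpha\int_{\R^d}\eta_\alpha^2|(\sqrt{\chi_\alpha})'|^2\rho\\
&+\int_\Omega\sum_\alpha\big(c\,\eta_\alpha^2I_\alpha-C\mu_\alpha|\nabla\eta_\alpha|^2\big),
\end{split}
\end{equation}
with constants independent of $L$.

We start with the second line. Since $\mu_\alpha$ is the sum of the $\mu_\beta$ over the children $\beta$ of $\alpha$, Cauchy--Schwarz shows that $I_\alpha$ is at most the sum of the corresponding $I_\beta$. Moreover, $s_\alpha^2=\eta_\alpha^2+s_\beta^2$ for each child $\beta$. By induction from the last generation,
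\begin{equation}\label{sub}
s_\alpha^2I_\alpha\leq\sum_{\beta\geq\alpha}\eta_\beta^2I_\beta .
\end{equation}
Multiply the second identity in \eqref{branch} by the value of $\mu$ at the end of the branch, and sum over the branches. This gives, at each $x'$,
$$
\sum_\alpha\mu_\alpha|\nabla\eta_\alpha|^2=\sum_\alpha\mu_\alpha s_\alpha^2|\nabla\theta_\alpha|^2\leq\frac C{L^2}\sum_{\alpha:\,1\leq z_\alpha\leq e^L}s_\alpha^2I_\alpha\leq\frac CL\sum_\beta\eta_\beta^2I_\beta .
$$
In the last step we used \eqref{sub} and the fact that, by \eqref{half}, a branch contains at most $1+L/\ln2$ nodes with $1\leq z_\alpha\leq e^L$. We fix $L=L(d)$ so large that the second line of \eqref{four} is at least $\frac c2\int\sum_\alpha\eta_\alpha^2I_\alpha$. Since $\bar\rho$ is the sum of the $\mu_\alpha$ over the roots, Cauchy--Schwarz and \eqref{sub} show that this is at least $\frac c2\int|\nabla\sqrt{\bar\rho}|^2$.

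Where $\eta_\alpha\neq0$ we have $\ell_\alpha^2\sigma_\alpha^{2/d}\leq e^L/\epsilon$. Applying \eqref{GN} to $f=\sqrt{\rho(\cdot,x')}$ and summing over $\alpha$, we obtain
$$
\sum_\alpha|\chi_\alpha|\int_\Omega\eta_\alpha^2\sigma_\alpha^q\geq\int_{\R^d}\rho^q-\frac C\epsilon\int_{\R^d}|\partial_1\sqrt\rho|^2 .
$$

By \eqref{hardy}, the remaining sum in \eqref{four} is at most
$$
C\int_{\R^d}|\partial_1\sqrt\rho|^2+C\sum_\alpha\ell_\alpha^{-2}\int_{\R^d}\chi_\alpha\eta_\alpha^2\rho .
$$
Suppose that $\alpha$ has a parent $\beta$ and $\eta_\alpha(x')\neq0$. Then $z_\beta(x')\geq1$, that is, $\ell_\alpha^{-2}\leq M^2\epsilon\,\sigma_\beta^{2/d}$. By \eqref{comp}, $\sigma_\beta\leq C\rho^*$ on the support of $\chi_\alpha$, where $\rho^*$ is the Hardy--Littlewood maximal function of $\rho$ in $x_1$. By H\"older's inequality and the maximal theorem in $L^q$, the last sum is thus at most
$$
\ell_0^{-2}\int\rho+C\epsilon\int\rho\,(\rho^*)^{2/d}\leq\ell_0^{-2}\int\rho+C\epsilon\int\rho^q .
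$$
We insert these bounds in \eqref{four}, let $\ell_0\to\infty$ and replace $\epsilon$ by a small multiple of itself. The result is \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (a) follows by optimizing \eqref{main} over $\epsilon$.

For (b), let $A=0$ and $R(t)=\sum_j|u_j(t,\cdot)\rangle\langle u_j(t,\cdot)|$. Read and Schulz \cite{RS} prove that $\Tr(-\partial_1^2)\gamma\geq\frac{\pi^2}4\int\Tr R(t)^3dt$ when the $u_j$ are orthonormal. By convexity, the same holds whenever $0\leq\gamma\leq1$. From \eqref{var} with $a=0$ and $N=\pi R$ we get
$$
\tfrac{\pi^2}3\Tr R^3+\Tr(h-V)R\geq-\tfrac2{3\pi}\Tr(h-V)_-^{3/2}.
$$
Lemma~\ref{lem:gain} with $\eta=1$, integrated over $x_1$, therefore shows that
$$
\Tr\big(-\tfrac43\partial_1^2+h\big)\gamma\geq\CTF\int\rho^q+c\int|\nabla_{x'}\sqrt\rho|^2 .
$$
After rescaling $x_1$ and permuting the coordinates, this gives
$$
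\Tr(-\Delta)\gamma\geq(3/4)^{1/d}\CTF\int\rho^q+c\int|\partial_1\sqrt\rho|^2 .
$$
Fix $\epsilon<1-(3/4)^{1/d}$, and take the convex combination of this bound and \eqref{main} in which $\int|\partial_1\sqrt\rho|^2$ cancels.
\end{proof}

It remains to prove Theorem~\ref{thm:tau}. We add to $\gamma$ an auxiliary state whose energy is known, and apply a sharp inequality to the sum. The auxiliary state is a matrix-valued version of the trial state of March and Young \cite{MY}.

\begin{proof}[Proof of Theorem~\ref{thm:tau}]
Write $t=x_1$, and let $E$ be the finite-dimensional span of all $u_j(t,\cdot)$. Then $\gamma$ acts on $L^2(\R;E)$, and $R(t)$, defined as above, is its matrix-valued density. Put $T_1(N)=\Tr(-\partial_t^2)N$. For Hermitian matrix-valued $Y$, Laptev and Weidl \cite{LW} proved that $\Tr(-\partial_t^2-Y)_-^2\leq\frac8{15\pi}\int\tr Y_+^{5/2}$. Hence any trace-class $N\geq0$ with density $R_N$ satisfies
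\begin{equation}\label{LW2}
T_1(N)+\frac12\Tr N^2\geq\int\tr\Big(YR_N-\frac4{15\pi}Y_+^{5/2}\Big).
\end{equation}

Let $Y$ be bounded and continuous, and suppose that $\kappa=Y_+^{1/2}$ has compact support and $\kappa^{3/2}\in H^1$. For $\xi\in\R$ let $U_\xi(t)$ be the unitary solution of $U_\xi'=i\xi\kappa U_\xi$ with $U_\xi(-\infty)=1$, and put
$$
(Jf)(\xi)=(2\pi)^{-1/2}\int U_\xi(t)^*\kappa(t)^{1/2}f(t)\,dt .
$$
We claim that $\|J\|\leq1$ on $L^2(\R;E)$. For $z\in\mathbb C$ let $g_z'=iz\kappa g_z+\kappa^{1/2}f$ with $g_z(-\infty)=0$. The entire function $\Phi(z)=\langle f,\kappa^{1/2}g_z\rangle$ satisfies
$$
\re\Phi(z)=\tfrac12|g_z(\infty)|^2+\im z\,\|\kappa^{1/2}g_z\|^2 .
$$
Hence $0\leq\re\Phi(z)\leq\|f\|^2/\im z$ in the upper half-plane, and $\re\Phi=\pi|Jf|^2$ on the real axis. The claim follows from the Poisson representation of $\re\Phi(iy)$ as $y\to\infty$.

Let $\phi(\xi)=(1-\xi^2)_+$ and $\Gamma=\kappa J^*\phi J\kappa$. From the kernel of $\Gamma$ one reads off
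$$
R_\Gamma=\frac2{3\pi}\kappa^3,\qquad T_1(\Gamma)=\int\tr\Big(\frac2{15\pi}\kappa^5+\frac2{3\pi}|(\kappa^{3/2})'|^2\Big).
$$
By \eqref{ALT} and $\|J\|\leq1$, we also have $\Tr\Gamma^2\leq\Tr\kappa^2J^*\phi^2J\kappa^2=\frac8{15\pi}\int\tr\kappa^5$. Let $\vartheta=5\tau$ and $N=\Gamma+\vartheta\gamma$. Since $\gamma\leq1$,
$$
\Tr N^2\leq\Tr\Gamma^2+2\vartheta\Tr\Gamma+\vartheta^2\Tr\gamma .
$$
Applying \eqref{LW2} with $Y+\vartheta$ in place of $Y$, we conclude that
\begin{equation}\label{diff}
\begin{split}
T_1(\gamma)\geq\int\tr\Big[\Big(Y+\frac\vartheta2\Big)R&-\frac4{15\pi\vartheta}\Big((Y+\vartheta)_+^{5/2}-Y_+^{5/2}\Big)\\
&-\frac2{3\pi\vartheta}\big|(Y_+^{3/4})'\big|^2\Big].
\end{split}
\end{equation}

Define the convex function
$$
F(w)=\frac2{3\pi\vartheta^2}\int_0^\vartheta\!\!\int_0^\vartheta(w+r-s)_+^{3/2}\,dr\,ds .
$$
The matrix $R_\tau=(1-\tau^{-1}\partial_t^2)^{-1}R$ is smooth and positive definite, and decays exponentially. Define the $C^1$ matrix function $W>-\vartheta$ by $F'(W)=R_\tau$. Then $W+\vartheta$ decays exponentially as well. We shall average \eqref{diff} over $Y=W-s$ with $s\in[0,\vartheta]$.

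For $w\geq0$ we have
$$
\frac1\vartheta\int_0^{\min\{w,\vartheta\}}\frac{ds}{\sqrt{w-s}}\leq\frac{2\sqrt2}{\sqrt{w+\vartheta}},\qquad F''(w)\geq\frac1{4\pi\sqrt{w+\vartheta}} .
$$
By Cauchy--Schwarz it follows that, for all real $v$ and $w$,
$$
\frac2{3\pi\vartheta}\int_0^\vartheta\big|(w-s)_+^{3/4}-(v-s)_+^{3/4}\big|^2ds\leq5(w-v)\big(F'(w)-F'(v)\big).
$$
Expanding in two eigenbases gives the same inequality under the trace for Hermitian matrices $v$ and $w$. We apply it to difference quotients of $W$ and use Fatou's lemma. This shows that $(W-s)_+^{3/4}\in H^1$ for almost every $s$, and that the last term in \eqref{diff} contributes on average at least
$$
-\frac5\vartheta\int\tr W'R_\tau'=-\int\tr W(R-R_\tau).
$$
Therefore $T_1(\gamma)\geq\int\tr(WR_\tau-F(W))=\int\tr F^*(R_\tau)$, where $F^*$ is the Legendre transform of $F$.

Now fix $t$, and let $V$ be a bounded function of $x'$. Young's and Jensen's inequalities in an eigenbasis of $R_\tau(t)$ give
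$$
\tr F^*(R_\tau)+\Tr hR_\tau\geq\int_\Omega V\rho_\tau-\Tr F(V-h).
$$
Denote the quantity \eqref{legendre} by $L_dv_+^{1+d/2}$. By Lemma~\ref{lem:LW} with all $a_j=0$,
$$
\Tr F(V-h)\leq\frac{L_d}{\vartheta^2}\int_\Omega\int_0^\vartheta\!\!\int_0^\vartheta(V+r-s)_+^{1+d/2}\,dr\,ds\,dx' .
$$
We choose $V=q\CTF\rho_\tau^{2/d}$ where this is at least $2\vartheta$, and $V=-\vartheta$ elsewhere. On the first set, Taylor's formula shows that the resulting integrand is at least $\CTF\rho_\tau^q-C\vartheta^2\rho_\tau^{1-2/d}$, because $r-s$ has mean zero. On the second set it equals $-\vartheta\rho_\tau\geq\CTF\rho_\tau^q-3\vartheta\rho_\tau$. Integration over $t$ proves \eqref{tau}.

For the last assertion, let $k(t)=\frac12\sqrt\tau e^{-\sqrt\tau|t|}$ be the kernel of $(1-\tau^{-1}\partial_t^2)^{-1}$. By convexity and the inequality $(v^{q-1}-w^{q-1})(v-w)\leq(v^{q/2}-w^{q/2})^2$ for $v,w\geq0$,
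\begin{align*}
\int(\rho^q-\rho_\tau^q)&\leq q\int\rho^{q-1}(\rho-\rho_\tau)\\
&\leq\frac q2\iint k(t)\big|\rho^{q/2}(x_1+t,x')-\rho^{q/2}(x)\big|^2dx\,dt\leq\frac q\tau\int|\partial_1\rho^{q/2}|^2 .\qedhere
\end{align*}
\end{proof}

\end{document}
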